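\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\def\cC{\mathscr{C}}\def\cH{\mathscr{H}}\def\cA{\mathscr{A}}
\def\BR{\mathbb{R}}\def\BQ{\mathbb{Q}}\def\BZ{\mathbb{Z}}
\def\add{\operatorname{add}}\def\ind{\operatorname{index}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}\def\Ker{\operatorname{Ker}}\def\Coker{\operatorname{Coker}}
\def\rank{\operatorname{rank}}\def\dual{\operatorname{D}}\def\Kz{\operatorname{K}_0}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
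\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[A Hodge index theorem for 2-Calabi--Yau categories]{A Hodge index theorem for 2-Calabi--Yau categories, Cartan forms, and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Euler form of a 2-Calabi--Yau category is positive definite on the real Grothendieck group whenever the category has a cluster tilting object which is periodic under suspension. The category may have infinitely many rigid objects, and the ground field may have any characteristic. It follows that symmetric algebras of period four have positive semidefinite Cartan matrices. It also follows that a Hodge index theorem holds for fractionally Calabi--Yau algebras of global dimension at most two and Calabi--Yau dimension below two.

We also determine when the $g$-vector fans of a 2-Calabi--Yau category are hyperplane arrangements. This happens exactly when the summands of one maximal rigid object are linearly independent in the Grothendieck group. In that case the arrangement, with a multiplicity on each hyperplane, computes the dimension of every $\Hom$ space between rigid objects.
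\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Hodge index theorem says that the intersection form of a projective surface is definite on primitive classes. Definite forms of a similar kind have appeared on the Grothendieck groups of several families of 2-Calabi--Yau categories.

{\bf Commutative algebra:}
\begin{enumerate}
\item[(1)] The stable category of an odd dimensional isolated hypersurface singularity carries Hochster's theta pairing. Moore, Piepmeyer, Spiroff, and Walker \cite{MPSW} showed that it is semidefinite in the graded case in characteristic zero, using the Hodge--Riemann relations. Dao and Kurano \cite{DaK} treated dimension three using a resolution of singularities.
\end{enumerate}

{\bf Birational geometry:}
\begin{enumerate}
\item[(2)] Iyama and Wemyss \cite{IW} attached a hyperplane arrangement to each 3-fold flop. Toda \cite{T} wrote the dimension of the contraction algebra as a sum of squares weighted by Gopakumar--Vafa invariants. For extensions, see Davison \cite{Dav} and Nabijou--Wemyss \cite{NW}.
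\end{enumerate}

{\bf Representation theory:}
\begin{enumerate}
\item[(3)] J\o rgensen and Yakimov \cite[thm.\ B]{JY} considered 2-Calabi--Yau categories under two hypotheses: there are finitely many basic maximal rigid objects, and $\Sigma^2$ fixes all rigid objects. They proved that the Cartan form is positive definite and that the $g$-vector fans are hyperplane arrangements. Hiramae \cite{Hi} proved positivity for $\tau$-tilting finite weakly symmetric algebras.
\item[(4)] Without finiteness the Cartan matrix can be singular. This is shown by Plamondon's example \cite[ex.\ 4.3]{Pl} and by the algebras of closed surfaces \cite{ES,L}.
\end{enumerate}

The arguments in (1) and (2) need an underlying geometric or enumerative theory. Those in (3) need the $g$-vector fan to be complete. J\o rgensen and Yakimov suggested that their positive form, together with the skewsymmetric form of Palu \cite{Pa}, reflects a categorical K\"ahler geometry. In this paper we prove the positivity statement that such a geometry would predict, with no finiteness hypothesis and no underlying variety.

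{\bf Assumptions.} Let $k$ be an algebraically closed field. Let $\cC$ be a $k$-linear 2-Calabi--Yau triangulated category with finite dimensional $\Hom$ spaces and split idempotents. Let $\ell=\ell_1\oplus\cdots\oplus\ell_d$ be a non-zero basic maximal rigid object. Its Cartan matrix $C_\ell$ has entries $\dim\cC(\ell_i,\ell_j)$. We say that $\cC$ has {\em finite type} if it has finitely many basic maximal rigid objects up to isomorphism.

{\bf The Euler form.} Call $\ell$ {\em periodic} if there is $p\geqslant1$ with $\Sigma^{2p}\ell_i\cong\ell_i$ for each $i$. Either one of the two hypotheses in (3) implies this. It also holds for self-injective 2-Calabi--Yau tilted algebras, and for the categories in Keller's proof of Zamolodchikov periodicity \cite{K}. Many of these are wild. Set
\begin{equation}\label{equ:chi}
\chi(x,y)=\frac1p\sum_{j=0}^{2p-1}(-1)^j\dim\cC(x,\Sigma^jy).
\end{equation}
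Let $B_\ell$ be the antisymmetrised adjacency matrix of the quiver of $\cC(\ell,\ell)$.

{\bf Theorem A} (=Theorem \ref{thm:hodge} and Corollary \ref{cor:cartan}). {\em Assume that $\ell$ is cluster tilting and periodic.
\begin{enumerate}
\item $\chi$ induces a positive definite symmetric bilinear form on $\Kz(\cC)_\BR$.
\item If $p=1$, then $C_\ell$ is positive semidefinite and $\Ker C_\ell=\operatorname{Im}B_\ell$ over $\BR$. In particular, $\rank C_\ell+\rank B_\ell=d$.
\end{enumerate}}

So the symmetric and skewsymmetric forms are exactly complementary, and this accounts for the singular matrices in (4).

The proof represents a class in $\Kz(\cC)$ by an object $x$ which minimises $\dim\cC(z,x)$ for a fixed test object $z$. Two minimisers with an extension between them would produce a better one, so they have no extensions. If $\Sigma^2z\cong z$, then $\Sigma^2x$ is again a minimiser, and all negative terms of $\chi(x,x)$ vanish. This idea is modelled on Thurston's norm minimising surfaces \cite{Th}. The minimum is attained because of Fei's tropical formula for general presentations \cite{F}.

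{\bf Finite dimensional algebras.} Theorem A has two consequences whose statements do not involve 2-Calabi--Yau categories.

{\bf Theorem B} (=Theorems \ref{thm:four} and \ref{thm:frac}).
{\em\begin{enumerate}
\item Let $A$ be a symmetric algebra whose bimodule period divides four. Its Cartan matrix is positive semidefinite, and is nonsingular if and only if $A$ is $\tau$-tilting finite.
\item Let $\Lambda$ have global dimension at most two. Suppose that its Serre functor satisfies $\nu^a\Lambda\cong\Sigma^b\Lambda$ with $a\geqslant 1$ and $b<2a$. Then the Euler form of $\Lambda$ is positive definite on the $\nu$-invariant part of $\Kz(\Lambda)_\BR$.
\end{enumerate}}

{\bf Hyperplane arrangements.} Condition [hyper] of \cite{JY} requires each $g$-vector fan of $\cC$ to be the fan of a finite hyperplane arrangement. It is the main hypothesis under which the green groupoid is shown in \cite{JY} to be a Deligne groupoid and to act faithfully. We characterise it. Here $\ell$ need not be cluster tilting or periodic.

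{\bf Theorem C} (=Theorems \ref{thm:hyper} and \ref{thm:crofton}). {\em The following are equivalent.
\begin{enumerate}
\item Condition {\rm[hyper]} holds.
\item At each mutation in the mutation class of $\ell$, the two exchange triangles have isomorphic middle terms.
\item $[\ell_1],\ldots,[\ell_d]$ are linearly independent in $\Kz(\cC)_\BQ$.
\item $\Sigma^2$ fixes all rigid objects and $\det C_\ell\neq0$.
\item $\Sigma^2$ fixes all rigid objects and $\cC$ has finite type.
\end{enumerate}
When they hold, there are positive integers $n_H$, indexed by the hyperplanes, such that $C_\ell=\sum_Hn_H\beta_H\beta_H^T$. Here $\beta_H$ is a primitive normal vector of $H$.}

That (v) implies (i) and (iv) is \cite[thm.\ B]{JY}. Condition (iii) is a linear condition at one object, yet it forces both finiteness and periodicity. Finally, finite type alone already produces an arrangement.

{\bf Theorem D} (=Theorem \ref{thm:finite}). {\em If $\cC$ has finite type and a cluster tilting object, then the $\Sigma^2$-invariant rigid objects define a simplicial hyperplane arrangement in $\Kz(\cC)_\BR$.}

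Two questions are not settled here. We do not know whether $C_\ell$ is semidefinite in infinite type when $\Sigma^2\cong\operatorname{id}$ and $\ell$ is only maximal rigid. We also prove nothing about faithfulness of the green groupoid when [hyper] fails.

\section{Setup}

\begin{Setup}\label{set}
The following is in force throughout.
\begin{enumerate}
\item $\cC$ is a $k$-linear triangulated category with finite dimensional $\Hom$ spaces and split idempotents, $k$ is algebraically closed, and $\dual=\Hom_k(-,k)$.
\item $\ell=\ell_1\oplus\cdots\oplus\ell_d$ is a basic rigid object, $A=\cC(\ell,\ell)$, and $F=\cC(\ell,-)$.
\item $K=\BZ^d$ is the split Grothendieck group of $\add\ell$, and $\pi:K\to\Kz(\cC)$ is the canonical map.
\end{enumerate}
\end{Setup}

\begin{Definition}[Presentations]
A {\em presentation} of $x$ is a triangle
\begin{equation}\label{equ:pres}
\ell^1\xrightarrow{f}\ell^0\xrightarrow{q}x\longrightarrow\Sigma\ell^1
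\end{equation}
with $\ell^0,\ell^1\in\add\ell$. The element $\ind x=[\ell^0]-[\ell^1]$ of $K$ depends only on $x$, and $\pi(\ind x)=[x]$. We write $\ind_\ell x$ when $\ell$ varies. We call $\ell$ {\em cluster tilting} if every object has a presentation.
\end{Definition}

\begin{Definition}[Condition {[CY]}]
Condition [CY] says that there are isomorphisms $\cC(a,\Sigma^2b)\cong\dual\cC(b,a)$, natural in $a,b\in\add\ell$. It holds if $\cC$ is 2-Calabi--Yau. The weaker form is needed for Theorem \ref{thm:four}.
\end{Definition}

The next lemma is due to Dehy and Keller \cite[sec.\ 2]{DK}. We recall the proof to show that it needs only Setup \ref{set}.

\begin{Lemma}\label{lem:DK}
Let $x$ be rigid with presentation \eqref{equ:pres}.
\begin{enumerate}
\item The complex $Ff$ is presilting, and the orbit of $f$ under $\Aut\ell^1\times\Aut\ell^0$ is open and dense in $\cC(\ell^1,\ell^0)$.
\item A rigid object with the same index as $x$ is isomorphic to $x$.
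\item If $f$ is radical, then $\ell^0$ and $\ell^1$ have no common summand. Hence, for each $i$, the coefficients of $[\ell_i]$ in the indices of the summands of $x$ are all $\geqslant0$ or all $\leqslant0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g\in\cC(\ell^1,\ell^0)$. The composition of $qg$ with $\Sigma^{-1}x\to\ell^1$ is zero because $x$ is rigid. So $qg=g'f$ for some $g':\ell^0\to x$. Since $\cC(\ell^0,\Sigma\ell^1)=0$, we have $g'=qu$ for some $u$. Then $g-uf=fv$ for some $v$. This says that $Ff$ is presilting and that the differential of the orbit map is surjective, proving (i).

For (ii), add identity morphisms to make the terms of the two presentations agree. The two dense open orbits then meet. For (iii), the radical morphisms form a closed subspace which contains the orbit of $f$. So every morphism $\ell^1\to\ell^0$ is radical.
\end{proof}

\section{Generic dimensions of Hom spaces}

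This section uses only Setup \ref{set}.

We need the following theorem on noncommutative rank, which is valid over any infinite field; see \cite{FR} and \cite{IQS}. Let $\cA$ be a linear space of maps $U\to W$ between finite dimensional vector spaces, and set
\begin{equation}\label{equ:shrunk}
c=\max_{U'\subseteq U}\big(\dim U'-\dim\cA U'\big).
\end{equation}
Then for some $n\geqslant1$, there is an element of $\cA\otimes M_n(k)$ whose kernel in $U^n$ has dimension $nc$.

The following lemma is a form of Fei's theorem \cite{F}. We deduce it from \eqref{equ:shrunk} in order to cover all characteristics.

\begin{Lemma}\label{lem:H}
For each $z\in\cC$ there is a function $H_z:K_\BR\to\BR$ with the following properties. It is the maximum of finitely many integral linear forms, and:
\begin{enumerate}
\item $\dim\cC(z,x)\geqslant H_z(\ind x)$ whenever $x$ has a presentation.
\item For each $\theta\in K$, equality holds in (i) for some $x$ whose index is $n\theta$ with $n\geqslant1$.
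\item Equality holds in (i) if $x$ is rigid.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a functor $N$ from $\add\ell$ to finite dimensional vector spaces, let $\theta\mapsto\theta(N)$ be the linear form with $[a]\mapsto\dim N(a)$. Consider the functors $M_0=\cC(z,-)$, $M_1=\cC(z,\Sigma-)$, and $M=M_0\oplus M_1$ on $\add\ell$. If $x$ has the presentation \eqref{equ:pres} and index $\theta$, then
\[
\dim\cC(z,x)=\dim\Coker M_0(f)+\dim\Ker M_1(f)=\theta(M_0)+\dim\Ker M(f).
\]
Define
\[
H_z(\theta)=\theta(M_0)+\max_{N\subseteq M}\big(-\theta(N)\big),
\]
where $N$ runs through the subfunctors of $M$. These have only finitely many dimension vectors. Part (i) follows from $\dim\Ker M(f)\geqslant\dim\Ker N(f)\geqslant-\theta(N)$.

Fix any $\ell^0,\ell^1$ with $[\ell^0]-[\ell^1]=\theta$. Apply \eqref{equ:shrunk} to $U=M(\ell^1)$, $W=M(\ell^0)$, and $\cA=M\big(\cC(\ell^1,\ell^0)\big)$. The function $\dim U'-\dim\cA U'$ is supermodular, so it has a unique largest maximiser $U'$. By uniqueness, $U'$ is stable under $\Aut\ell^1$. Hence it is stable under $\End\ell^1$, which is spanned by its units. The subfunctor $N$ generated by $U'$ therefore has $N(\ell^1)=U'$ and $N(\ell^0)=\cA U'$, so $c=-\theta(N)$.

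Consequently there is $g:(\ell^1)^n\to(\ell^0)^n$ with $\dim\Ker M(g)=-n\theta(N)$. Its cone proves (ii).

The morphisms $g$ whose cones give equality in (i) form a non-empty open set, invariant under automorphisms. If $x$ is rigid, this set meets the orbit of $f^{\oplus n}$ by Lemma \ref{lem:DK}(i). This proves (iii).
\end{proof}

\section{Taut objects}

In this section $\ell$ is cluster tilting and [CY] holds. We fix an object $z$ which has $\ell$ as a direct summand.

The following lemma is a standard consequence of Auslander--Reiten duality; compare \cite[lem.\ 3.3]{Pa}.

\begin{Lemma}\label{lem:ghost}
If $F$ annihilates both $\cC(x,\Sigma y)$ and $\cC(y,\Sigma x)$, then $\cC(x,\Sigma y)=0$.
\end{Lemma}

\begin{proof}
Choose a presentation \eqref{equ:pres} of $x$. Each $\varepsilon:x\to\Sigma y$ satisfies $\varepsilon q=0$, so factors through $\Sigma\ell^1$. Hence
\[
\cC(x,\Sigma y)\cong\Coker\big(\cC(\ell^0,y)\to\cC(\ell^1,y)\big).
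\]
By [CY] we have $\dual\cC(a,y)\cong\Hom_A(Fy,F\Sigma^2a)$, naturally in $a\in\add\ell$. The sequence $0\to F\Sigma x\to F\Sigma^2\ell^1\to F\Sigma^2\ell^0$ is exact because $F\Sigma\ell^0=0$. Therefore
\[
\dual\cC(x,\Sigma y)\cong\Hom_A(Fy,F\Sigma x).
\]
Since $y$ has a presentation, each homomorphism $Fy\to F\Sigma x$ is induced by a morphism $y\to\Sigma x$. By hypothesis, it is zero.
\end{proof}

\begin{Definition}[Taut objects]
The map $\pi$ is surjective. For $\xi\in\Kz(\cC)_\BQ$ set
\[
\|\xi\|=\min\{\,H_z(\theta)\mid\theta\in K_\BQ,\ \pi(\theta)=\xi\,\}.
\]
By Lemma \ref{lem:H}(ii), $H_z$ is non-negative. So this is a rational linear programme which is bounded below, and the minimum is attained. We have $\|n\xi\|=n\|\xi\|$ for $n\geqslant1$. Lemma \ref{lem:H}(i) gives
\begin{equation}\label{equ:lower}
\dim\cC(z,x)\geqslant\big\|[x]\big\|\qquad\mbox{for each }x\in\cC.
\end{equation}
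We call $x$ {\em taut} if equality holds.
\end{Definition}

\begin{Proposition}\label{pro:taut}
\begin{enumerate}
\item Each $\xi\in\Kz(\cC)_\BQ$ has a positive multiple which is the class of a taut object.
\item If $x,y$ are taut and $\big\|[x]+[y]\big\|=\big\|[x]\big\|+\big\|[y]\big\|$, then $\cC(x,\Sigma y)=0$. This applies in particular when $[x]=[y]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Apply Lemma \ref{lem:H}(ii) to an integral multiple of a minimiser $\theta$.

(ii): Complete $\varepsilon:x\to\Sigma y$ to a triangle $y\to e\to x\xrightarrow{\varepsilon}\Sigma y$. Then $[e]=[x]+[y]$. Inequality \eqref{equ:lower} and the long exact sequence give
\[
\big\|[x]+[y]\big\|\leqslant\dim\cC(z,e)\leqslant\big\|[x]\big\|+\big\|[y]\big\|-\rank\cC(z,\varepsilon).
\]
Hence $\cC(z,\varepsilon)=0$, and so $F\varepsilon=0$. The same argument applies with $x$ and $y$ interchanged. Now use Lemma \ref{lem:ghost}.
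\end{proof}

\section{The Hodge index theorem}

In this section $\ell$ is cluster tilting, [CY] holds, and $\Sigma^{2p}\ell_i\cong\ell_i$ for each $i$. Then $\Sigma^{2p}$ preserves indices, so it fixes each rigid object by Lemma \ref{lem:DK}(ii).

\begin{Lemma}\label{lem:euler}
There is a unique bilinear form $\chi$ on $\Kz(\cC)_\BR$ such that $\chi([x],[y])$ is given by \eqref{equ:chi} whenever $x$ and $y$ are fixed by $\Sigma^{2p}$. It is symmetric if $\cC$ is 2-Calabi--Yau, and also if $p=1$.
\end{Lemma}

\begin{proof}
Suppose $\Sigma^{2p}x\cong x$. The long exact sequence obtained by applying $\cC(x,-)$ to any triangle is then $2p$-periodic, so $\chi(x,-)$ is additive on triangles. The same holds in the other variable.

It follows that the form on $K$ with matrix $\chi(\ell_i,\ell_j)$ vanishes when either argument is in $\Ker\pi$, so it descends to $\Kz(\cC)$. Applying additivity to presentations of $y$ and then of $x$ shows that it has the stated values.

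In the 2-Calabi--Yau case, symmetry follows from $\cC(x,\Sigma^jy)\cong\dual\cC(y,\Sigma^{2-j}x)$. If $p=1$, then the matrix is $C_\ell$, which is symmetric by [CY].
\end{proof}

\begin{Theorem}\label{thm:hodge}
\begin{enumerate}
\item Each $\xi\in\Kz(\cC)_\BQ$ has a positive multiple which is the class of a rigid object $y$ with $\Sigma^2y\cong y$.
\item $\chi(\xi,\xi)>0$ for each non-zero $\xi\in\Kz(\cC)_\BR$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i): Take $z=\bigoplus_{j=0}^{p-1}\Sigma^{2j}\ell$, so that $\Sigma^2z\cong z$. By Proposition \ref{pro:taut}(i), there is a taut object $x$ whose class is a positive multiple of $\xi$. For each $j$,
\[
[\Sigma^{2j}x]=[x]\qquad\mbox{and}\qquad\dim\cC(z,\Sigma^{2j}x)=\dim\cC(z,x).
\]
So the objects $\Sigma^{2j}x$ are taut and have the same class. By Proposition \ref{pro:taut}(ii), the object $y=\bigoplus_{j=0}^{p-1}\Sigma^{2j}x$ is rigid. In particular $x$ is rigid, so $\Sigma^{2p}x\cong x$ and $\Sigma^2y\cong y$. Finally, $[y]=p[x]$.

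(ii): If $y$ is rigid and $\Sigma^2y\cong y$, then the odd terms of \eqref{equ:chi} vanish and
\begin{equation}\label{equ:end}
\chi([y],[y])=\dim\cC(y,y).
\end{equation}
By (i), the quadratic form $\chi(\xi,\xi)$ is positive on non-zero rational vectors. Hence it is positive semidefinite over $\BR$. Its radical is defined over $\BQ$, so it is zero.
\end{proof}

\begin{Corollary}\label{cor:cartan}
Assume $p=1$. Then $C_\ell$ is positive semidefinite, and its kernel is the kernel of $\pi_\BR$. If $\cC$ is 2-Calabi--Yau, then this kernel is $\operatorname{Im}B_\ell$.
\end{Corollary}

\begin{proof}
The form with matrix $C_\ell$ is the pullback of $\chi$ along $\pi$, which gives the first claim. The second is Palu's description of the failure of the index to be additive. Namely, the defect on a triangle is $\pm B_\ell$ applied to the dimension vector of an $A$-module, and all modules occur \cite[prop.\ 2.2, lem.\ 3.3, thm.\ 3.4]{Pa}. Thus $\Ker\pi=\operatorname{Im}B_\ell$.
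\end{proof}

\begin{Corollary}
The autoequivalence group of $\cC$ acts on $\Kz(\cC)_\BR$ through a finite group.
\end{Corollary}

\begin{proof}
Autoequivalences preserve rigid objects and \eqref{equ:chi}. So they preserve both a lattice and a positive definite quadratic form.
\end{proof}

\section{Finite dimensional algebras}

\begin{Theorem}\label{thm:four}
Let $A$ be a basic symmetric $k$-algebra with $\Omega^4_{A^e}A\cong A$ in the stable category of bimodules. Its Cartan matrix $C$ is positive semidefinite, and is nonsingular if and only if $A$ is $\tau$-tilting finite.
\end{Theorem}

\begin{proof}
Apply the derived Auslander--Iyama correspondence of Jasso and Muro \cite[thm.\ A]{JM} to $A$ and the invertible bimodule $A$. It gives a category $\cC$ as in Setup \ref{set} with a cluster tilting object $\ell$, such that $\add\Sigma^2\ell=\add\ell$, $\cC(\ell,\ell)\cong A$, and $\cC(\ell,\Sigma^2\ell)\cong A$ as bimodules. Thus $\Sigma^2\ell_i\cong\ell_i$ for each $i$. Condition [CY] holds because $A\cong\dual A$ as bimodules. So $C$ is positive semidefinite by Corollary \ref{cor:cartan}.

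Suppose that $C$ is nonsingular. Then $\pi$ is injective, so $\|\pi(\theta)\|=H_\ell(\theta)$ for the test object $z=\ell$. Cover $K_\BR$ by finitely many rational polyhedral cones on which $H_\ell$ is linear. For each such cone, choose taut objects whose indices generate it. Their direct sum is rigid by Proposition \ref{pro:taut}(ii). By Lemma \ref{lem:DK}(i), the cone lies in the $g$-vector cone of a 2-term presilting complex, and hence in that of a 2-term silting complex. Distinct 2-term silting cones have disjoint interiors \cite[cor.\ 6.7]{DIJ}, so there are only finitely many.

The converse is due to Hiramae \cite{Hi}, and we recall the argument. If $A$ is $\tau$-tilting finite, then each non-zero $\theta\in K$ is the $g$-vector of a 2-term presilting complex $T$ \cite{DIJ}. Since $A$ is symmetric, $\Hom(T,\Sigma^{-1}T)\cong\dual\Hom(T,\Sigma T)=0$. Hence $\theta^TC\theta=\dim\End T>0$.
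\end{proof}

For an algebra $\Lambda$ of finite global dimension, let $\nu$ be the Serre functor of $\mathscr{D}^b(\Lambda)$, and let $\chi_\Lambda$ be the Euler form on $\Kz(\Lambda)$.

\begin{Theorem}\label{thm:frac}
Let $\Lambda$ be a finite dimensional $k$-algebra of global dimension at most two. Suppose that $\nu^a\Lambda\cong\Sigma^b\Lambda$ with $a\geqslant1$ and $b<2a$. Then $\chi_\Lambda(\xi,\xi)>0$ for each non-zero $\xi\in\Kz(\Lambda)_\BR$ with $\nu\xi=\xi$.
\end{Theorem}

\begin{proof}
We may assume that $\Lambda$ is basic. After replacing $(a,b)$ by a multiple, we may also assume that $2a-b=2p$ is even, and that $\nu^aP\cong\Sigma^bP$ for each indecomposable projective $P$. Set $\nu_2=\Sigma^{-2}\nu$, so that $\nu_2^{-a}P\cong\Sigma^{2p}P$.

We have $\Ext^2_\Lambda(\dual\Lambda,\Lambda)^{\otimes a}\cong\operatorname{H}^0(\nu_2^{-a}\Lambda)=0$. So Amiot's theorem \cite[thm.\ 4.10]{A} applies. It gives a $\Hom$-finite 2-Calabi--Yau category $\cC$ and a triangle functor $\mathscr{D}^b(\Lambda)\to\cC$, such that the image of $\Lambda$ is cluster tilting and $\cC(X,Y)=\bigoplus_{i\in\BZ}\Hom(X,\nu_2^iY)$. In $\cC$ we have $\nu_2P\cong P$, hence $\Sigma^{2p}P\cong P$.

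For indecomposable projectives $P$ and $Q$, we compute
\[
p\,\chi(P,Q)=\sum_{j=0}^{2p-1}\sum_{i\in\BZ}(-1)^j\dim\Hom(P,\Sigma^j\nu_2^iQ)=\sum_{i=0}^{a-1}\chi_\Lambda(P,\nu^iQ).
\]
Write $\overline\eta$ for the image of $\eta$ in $\Kz(\cC)_\BR$. If $\nu\xi=\xi$, then the computation gives $p\,\chi(\overline\eta,\overline\xi)=a\,\chi_\Lambda(\eta,\xi)$ for all $\eta$. Since $\chi_\Lambda$ is nondegenerate, $\xi\neq0$ implies $\overline\xi\neq0$. Now take $\eta=\xi$ and use Theorem \ref{thm:hodge}.
\end{proof}

\section{$g$-vector fans and hyperplane arrangements}

In this section $\cC$ is 2-Calabi--Yau and $\ell\neq0$ is maximal rigid. We assume neither that $\ell$ is cluster tilting nor that it is periodic.

\begin{Remark}\label{rmk:facts}
We use the following facts from \cite{AIR,DK,DIJ,ZZ}. They are collected in this generality in \cite[secs.\ 3, 7, 11]{JY}. Let $m$ be a basic maximal rigid object.
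\begin{enumerate}[label=(\alph*)]
\item Each rigid object has a presentation with respect to $m$, and is a summand of a maximal rigid object up to multiplicities.
\item If $m=x\oplus w$ with $x$ indecomposable, then there is a unique mutation $m^*=x^*\oplus w$. There are exchange triangles
\[
x\to b\to x^*\to\Sigma x\qquad\mbox{and}\qquad x^*\to b'\to x\to\Sigma x^*,
\]
whose first two morphisms are $\add w$-approximations.
\item The indices of the summands of $m$ form a basis of $K$. The cone they span is the {\em chamber} of $m$, and the chambers form the $g$-vector fan of $\ell$. Distinct chambers have disjoint interiors. They share a facet exactly when they differ by mutation.
\item If a mutation class is finite, then it contains all basic maximal rigid objects. In that case the chambers cover $K_\BR$, and each element of $K$ is the index of a rigid object.
\item Let $\varphi_\pm$ be the linear maps which fix the summands of $w$ and satisfy $\varphi_+[x]=[b']-[x^*]$ and $\varphi_-[x]=[b]-[x^*]$. For rigid $y$ we have $\ind_{m^*}y=\varphi_\pm(\ind_my)$, where the sign is that of the coefficient of $[x]$ in $\ind_my$.
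\end{enumerate}
\end{Remark}

Write $e(u,v)=\dim\cC(u,\Sigma v)$. It is symmetric in $u$ and $v$. For a rigid object $y$, let $(y:x)_+$ be the positive part of the coefficient of $[x]$ in $\ind_my$.

\begin{Lemma}\label{lem:kink}
In the situation of Remark \ref{rmk:facts}(b), let $n_w\geqslant1$ be the dimension of $\cC(x,x)$ modulo the morphisms which factor through $\add w$. For each rigid $y$,
\[
e(x,y)+e(x^*,y)-e(b,y)=n_w\big((y:x)_++(\Sigma y:x)_+\big).
\]
\end{Lemma}

\begin{proof}
Let $Q(y)$ be the cokernel of $\cC(b,y)\to\cC(x,y)$. The first exchange triangle gives an exact sequence
\[
0\to Q(y)\to\cC(x^*,\Sigma y)\to\cC(b,\Sigma y)\to\cC(x,\Sigma y)\to Q(\Sigma y)\to0.
\]
So it is enough to show that $\dim Q(y)=n_w(y:x)_+$ for each rigid $y$.

Since $x\to b$ is an approximation, $Q(y)$ is $\cC(x,y)$ modulo the morphisms which factor through $\add w$. Take a minimal presentation $m^1\to m^0\to y$. Morphisms from $\add m$ to $y$ lift to $m^0$, so $Q(m^1)\to Q(m^0)\to Q(y)\to0$ is exact. Now $Q(w)=0$ and $\dim Q(x)=n_w$. By Lemma \ref{lem:DK}(iii), $x$ is not a summand of both $m^0$ and $m^1$. The formula follows.
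\end{proof}

\begin{Theorem}\label{thm:hyper}
Conditions (i)--(v) of Theorem C are equivalent.
\end{Theorem}

\begin{proof}
(ii)$\Rightarrow$(i) and (v): Let $m$ be in the mutation class of $\ell$. By hypothesis $\varphi_+=\varphi_-$ at each mutation. Hence a single linear isomorphism takes $\ind_\ell y$ to $\ind_my$ for all rigid $y$. In particular, at each mutation in the class we have
\begin{equation}\label{equ:linear}
\ind_\ell x+\ind_\ell x^*=\ind_\ell b.
\end{equation}
Let $\beta$ be the linear form on $K_\BR$ which gives the coefficient of $[x]$ in $\ind_m$. By Lemma \ref{lem:DK}(iii), its kernel meets the interior of no chamber. In particular, $\beta([\ell])\neq0$.

Consider the convex function $H=H_{\Sigma^{-1}\ell}$. Lemma \ref{lem:H}(iii) gives $H(\ind_\ell y)=e(y,\ell)$ for rigid $y$, so $H$ is linear on each chamber. Since $\ind_\ell\Sigma\ell=-[\ell]$, Lemma \ref{lem:kink} gives
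\[
H(\ind_\ell x)+H(\ind_\ell x^*)-H(\ind_\ell b)=n_w\big|\beta([\ell])\big|>0.
\]
By \eqref{equ:linear}, $H$ is not linear across any facet of the chamber of $m$. So this chamber is a maximal domain of linearity of $H$. There are only finitely many such domains. Hence the mutation class is finite, and Remark \ref{rmk:facts}(d) shows that $\cC$ has finite type and a complete fan.

We saw that the hyperplane spanned by a facet cuts no chamber. So the fan is that of the arrangement formed by these hyperplanes. The fans of the other maximal rigid objects are linear images of this one, which proves (i).

If $y$ is rigid, choose $m$ with $y\in\add m$. Then $\ind_m\Sigma y=-\ind_my$, and by linearity
\begin{equation}\label{equ:minus}
\ind_\ell\Sigma y=-\ind_\ell y.
\end{equation}
So $\Sigma^2y\cong y$ by Lemma \ref{lem:DK}(ii), which proves (v).

(v)$\Rightarrow$(iv): If $y$ is rigid, then $\Sigma^2y\cong y$. So, as in Lemma \ref{lem:euler}, the functions $\chi(y,-)$ and $\chi(-,y)$ formed with $p=1$ are additive on all triangles. Each non-zero $\theta\in K$ is the index of a rigid object $y$. Hence $\theta^TC_\ell\theta=\dim\cC(y,y)>0$.

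(iv)$\Rightarrow$(iii): The homomorphisms $\chi(\ell_i,-):\Kz(\cC)\to\BZ$, evaluated on the $[\ell_j]$, give the nonsingular matrix $C_\ell$.

(iii)$\Rightarrow$(ii): The rigid objects $b$ and $b'$ both have class $[x]+[x^*]$. Since $\pi$ is injective, they have the same index. So they are isomorphic.

(i)$\Rightarrow$(ii): Let $\cH^m$ and $\cH^{m^*}$ be the arrangements of $m$ and $m^*$. Write $\theta_u$ for the coefficient of a summand $u$ of $m$ in $\theta$. Each hyperplane other than $\theta_x=0$ meets both open half spaces $\pm\theta_x>0$. So Remark \ref{rmk:facts}(e) gives $\varphi_+(\cH^m)=\cH^{m^*}=\varphi_-(\cH^m)$. Therefore the transvection
\[
\varphi_+^{-1}\varphi_-:\theta\longmapsto\theta+\theta_x\big([b]-[b']\big)
\]
permutes the finite set $\cH^m$. Some power of it preserves each coordinate hyperplane $\theta_u=0$. This forces $[b]=[b']$ in the split Grothendieck group of $\add m$, so $b\cong b'$.
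\end{proof}

For flops, the last formula in the next theorem is the dimension formula of \cite{NW,T}. If $y$ is rigid, we abbreviate $\beta_H(\ind_\ell y)$ to $\beta_H(y)$.

\begin{Theorem}\label{thm:crofton}
Assume that the conditions of Theorem C hold, and let $\cH$ be the arrangement in $K_\BR$. For $H\in\cH$, let $\beta_H$ be a primitive integral linear form with kernel $H$. The number $n_w$ is the same for all facets $w$ in $H$; call it $n_H$. For rigid objects $u$ and $v$,
\[
\dim\cC(u,\Sigma v)=\sum_{H}n_H\big(-\beta_H(u)\beta_H(v)\big)_+,\qquad
\dim\cC(u,v)=\sum_{H}n_H\big(\beta_H(u)\beta_H(v)\big)_+.
\]
In particular, $C_\ell=\sum_Hn_H\beta_H\beta_H^T$.
\end{Theorem}

\begin{proof}
Extend $e$ to a symmetric function on $K_\BR\times K_\BR$ which is bilinear on each product of two chambers. For a function $g$ which is linear on chambers, and a facet $w$, set
\[
\Delta_wg=g(\ind_\ell x)+g(\ind_\ell x^*)-g(\ind_\ell b).
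\]
By \eqref{equ:linear}, $g$ is linear across $w$ exactly when $\Delta_wg=0$. Let $w$ lie in $H$. Then $\Delta_w|\beta_H|=2$, and $\Delta_w|\beta_{H'}|=0$ for $H'\neq H$. Lemma \ref{lem:kink} and \eqref{equ:minus} give
\[
\Delta_we(-,\theta)=n_w|\beta_H(\theta)|.
\]
Let $w'$ be another facet in $H$, and apply $\Delta_{w'}$ in the variable $\theta$. The result is $2n_w$. By symmetry of $e$ it is also $2n_{w'}$, so $n_w=n_{w'}$.

It follows that the function
\[
e(\eta,\theta)-\tfrac12\sum_Hn_H|\beta_H(\eta)\beta_H(\theta)|
\]
is linear across every facet in each variable, hence bilinear. If $\eta$ and $\theta$ lie in the chamber of $\ell$, then $e(\eta,\theta)=0$, so there it equals $-\frac12\sum_Hn_H\beta_H(\eta)\beta_H(\theta)$. By bilinearity this holds everywhere, which is the first formula. Replacing $v$ by $\Sigma^{-1}v$ and using \eqref{equ:minus} gives the second.
\end{proof}

\begin{Corollary}
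Let $R$ be a complete local Gorenstein $k$-algebra of dimension three with residue field $k$ and an isolated singularity. Suppose that its stable category of maximal Cohen--Macaulay modules has a non-zero basic maximal rigid object whose summands have linearly independent classes in $\operatorname{Cl}(R)_\BQ$. Then {\rm[hyper]} holds, and the green groupoid is a Deligne groupoid which acts faithfully in the sense of \cite{JY}.
\end{Corollary}

\begin{proof}
The divisor class is additive on triangles, so condition (iii) of Theorem C holds. The remaining hypothesis [fp] of \cite[thm.\ A(ii)]{JY} asks that modules of finite dimension over the stable endomorphism rings be finitely presented over the endomorphism rings. It holds because the latter are noetherian.
\end{proof}

\section{The arrangement of a category of finite type}

In this section $\cC$ is 2-Calabi--Yau of finite type and $\ell$ is cluster tilting. Since $\Sigma^2$ permutes the finitely many indecomposable rigid objects, $\ell$ is periodic.

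Call an object $y$ {\em invariant} if it is rigid and $\Sigma^2y\cong y$. A basic invariant object has the form $o=o_1\oplus\cdots\oplus o_s$, where each $o_i$ is the sum of one $\Sigma^2$-orbit of indecomposables.

\begin{Theorem}\label{thm:finite}
The map $y\mapsto[y]$ is a bijection from the isomorphism classes of invariant objects to a full lattice in $\Kz(\cC)_\BR$. The cones $\sum_i\BR_{\geqslant0}[o_i]$, where $o$ is maximal among basic invariant objects, are the chambers of a simplicial hyperplane arrangement.
\end{Theorem}

\begin{proof}
Fix a maximal basic invariant object $o$.

{\em Step 1: Each invariant $y$ has a presentation by $\add o$ with invariant terms.} We follow \cite[sec.\ 2]{ZZ}. Take a triangle $w\xrightarrow{i}o^0\to y\xrightarrow{\delta}\Sigma w$ in which $o^0\to y$ is a minimal right $\add o$-approximation. By minimality, $\Sigma^2$ fixes $o^0$ and $w$. We have $\cC(o,\Sigma w)=0$, and hence $\cC(w,\Sigma o)=0$.

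Each $\varepsilon:w\to\Sigma w$ therefore has the form $\delta\alpha$ with $\alpha:w\to y$. Since $y$ is rigid, $\alpha=\alpha'i$ for some $\alpha':o^0\to y$. But $\delta\alpha'\in\cC(o^0,\Sigma w)=0$, so $\varepsilon=0$. Thus $o\oplus w$ is invariant, and $w\in\add o$ by maximality.

Consequently $\ind_oy=\sum_ia_i[o_i]$ with $a\in\BZ^s$. By Lemma \ref{lem:DK}(ii), the vector $a$ determines $y$.

{\em Step 2: Each $a\in\BZ^s$ occurs.} Choose a basic maximal rigid object $m$ containing $o$. By Remark \ref{rmk:facts}(d), there is a rigid $y$ with $\ind_my=\sum_ia_i[o_i]$. By Lemma \ref{lem:DK}(iii), the terms of its minimal presentation are sums of the $o_i$. So $\Sigma^2y$ has the same index as $y$, and $y$ is invariant.

{\em Step 3: The $[o_i]$ form a basis of $\Kz(\cC)_\BR$.} If $a\neq0$, then $y\neq0$, so $\sum_ia_i[o_i]=[y]$ is non-zero by \eqref{equ:end}. Hence the $[o_i]$ are independent. They span by Step 1 and Theorem \ref{thm:hodge}(i).

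This proves the bijection, with the lattice $\sum_i\BZ[o_i]$. It follows that the finitely many cones in the theorem are simplicial, cover $\Kz(\cC)_\BR$, and have disjoint interiors. By Lemma \ref{lem:DK}(iii), no coordinate hyperplane of the basis $[o_i]$ meets the interior of any of the cones. This holds for each maximal $o$, so the cones are the chambers of the arrangement formed by all these hyperplanes.
\end{proof}

\section{Examples}

\subsection*{Cluster categories of Dynkin type}
In type $A_3$ the indecomposables are the diagonals of a hexagon, and $\Sigma$ is rotation by one step. Condition [hyper] fails, and $\Kz(\cC)_\BR$ is a line. A short diagonal $x$ has $\chi(x,x)=2/3$. The invariant objects are the multiples of the two inscribed triangles. Their classes are $\pm3[x]$, and their endomorphism algebras have dimension $9\cdot\frac23=6$, as in \eqref{equ:end}.

In type $D_4$, the functor $\Sigma^2$ is the half turn of a punctured square. There are six rigid orbits, and Theorem \ref{thm:finite} produces three lines in a plane.

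\subsection*{The Markov quiver}
Consider the category of \cite[ex.\ 4.3]{Pl}. Here $p=1$, and $B_\ell$ has rank two with kernel spanned by $(1,1,1)^T$. Corollary \ref{cor:cartan} says that $C_\ell$ is positive semidefinite with kernel $\operatorname{Im}B_\ell$, so all nine entries of $C_\ell$ are equal. By Theorem \ref{thm:hyper}, the category has infinite type. Its Euler form is nevertheless positive definite on the line $\Kz(\cC)_\BR$.

\subsection*{K3 surfaces}
The 2-periodic derived category of a projective K3 surface is 2-Calabi--Yau and satisfies $\Sigma^2\cong\operatorname{id}$. A skyscraper sheaf has $\chi(\mathcal{O}_P,\mathcal{O}_P)=0$, but its class is non-zero because $\chi(\mathcal{O},\mathcal{O}_P)=1$. So Theorem A fails if the cluster tilting hypothesis is dropped, and this category has no cluster tilting object.

\end{document}
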